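# Universal shape programming for prestrained two-phase plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin plate made of a passive and a swelling material takes a shape that depends on how the two are arranged. When the swelling strain is comparable to the thickness $h$, only developable shapes occur. We determine which shapes can be reached with a larger, but still small, swelling. We work in three-dimensional nonlinear elasticity, with any two isotropic materials whose shear moduli differ. If the swelling is large compared with $\sqrt h$, every 1-Lipschitz map of the midplane into space can be programmed: for a suitable design, all almost minimizers of the energy are close to it. When the swelling tends to zero, no other map can be programmed. If finitely many arbitrarily small holes are cut into the plate, a swelling of order $h$ is enough, and this order is optimal. The designs consist of finitely many grains, each filled with a simple laminate.

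**MSC-2020:** 74B20, 74K20, 74Q05, 74P10

## 1 Introduction

**General motivation.** When one component of a thin composite swells, the composite curls. Shape programming is the inverse problem: given the materials and a target surface, find a distribution of the materials that produces the surface. Two mechanisms are usually distinguished [22]. A prestrain that varies across the thickness bends the plate. A prestrain that varies along the plate changes its metric and creates Gaussian curvature.

For the first mechanism, Böhnlein, Neukamm, Padilla-Garza and Sander [3] derived a homogenized plate theory. They showed that bending deformations can be programmed with finitely many grains of a rotated laminate. Their prestrain is of the order of the thickness, so all their shapes are developable. The second mechanism reaches doubly curved shapes [1, 16], but it is normally used with a swelling as large as the metric distortion of the target. We show that two given materials with a very small swelling can produce any shape.

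**Scope and main results of the paper.** Let $S\subset\mathbb R^2$ be bounded, open and convex, and let $\Omega_h=S\times(-\frac h2,\frac h2)$. A *design* is a measurable function $\chi:\Omega_h\to\{0,1\}$ that marks a material swelling by the factor $1+\rho$. The elastic energy is

$$\mathcal E_\chi(v)=\frac1{|\Omega_h|}\int_{\Omega_h}(1-\chi)\,W_0(\nabla v)+\chi\,W_1\Big(\frac{\nabla v}{1+\rho}\Big)\,dx. \tag{1.1}$$

We call a map $u:S\to\mathbb R^3$ *short* if it is 1-Lipschitz. Every Lipschitz surface is short after a rescaling. Our results are as follows.

(a) If $\rho$ is small and $\rho/\sqrt h$ is large, every short map can be programmed (Theorem 2.3). For $\sqrt h\ll\rho\ll1$, the programmable shapes are exactly the short maps (Corollary 2.5).

(b) After cutting finitely many small holes, which do not depend on the target, the same holds for $\rho$ of order $h$ (Theorem 2.4). This is the scaling of [3].

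(c) Embedded targets can be programmed without self-penetration (Proposition 2.6).

The results concern all almost minimizers of (1.1), with free boundary and without any ansatz. They have three limitations. For plates without holes we do not know what happens when $h\ll\rho\lesssim\sqrt h$. Our layers are much thinner than the plate, and we have not optimized their size. Materials with equal shear moduli are not covered.

**A brief survey of the methods and previous results.** Bending theories for prestrained plates rest on the rigidity estimate of Friesecke, James and Müller [11, 12]. See [24, 25] for layered and heterogeneous prestrain, [3, 4] for composites, and [2, 18] for non-Euclidean metrics. Van Rees, Vouga and Mahadevan [23] observed that a bilayer with freely prescribed anisotropic growth can encode both fundamental forms of any surface. We use the same principle, but neither anisotropic growth nor large growth is available to us. This causes two difficulties.

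The first is that a laminate carries residual stress. Its energy is of order $\rho^2$, whereas the shape is decided at order $h^2$. Linearized homogenization determines the natural strain only up to $O(\rho^2)$, which is not small compared with $h$ in case (a). We therefore use the exact nonlinear natural state of the laminate and prove that it is globally stable. The use of rigidity to control small stresses goes back to John [15]; see [26], and [20] for composites.

The second difficulty is geometric. The plate can hardly stretch, so it must approach the target through corrugations, as in the work of Nash and Kuiper [17, 21]. A corrugation of wavelength $\ell$ leaves a metric error $\ell$ and causes a bending strain $h/\ell$. This gives the threshold $\sqrt h$, provided that a *single* corrugation with vanishing wavelength is enough. We achieve this by first constructing a fixed smooth surface whose metric deficit has exactly rank one. The idea of saving a corrugation through a change of variables appears in [10], with isothermal coordinates. Here we solve a Hamilton–Jacobi equation instead.

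For comparison, mollifying a $C^{1,\beta}$ isometry as in [7] leads to the strain $h^{2\beta/(1+\beta)}$. The range $\beta<1/5$ of [10] would give exponents below $1/3$. Our exponent $1/2$ corresponds to $\beta=1/3$, the endpoint of the range obtained in [6] for the Monge–Ampère equation.

For (b) we start from the piecewise isometric maps of Brehm [5], see also [9], and remove their vertices. Conical points cost more than the bending energy scale, see [8], which is why holes help.

**Organization of the paper.** Section 2 introduces the model and the main results. Section 3 describes the laminates, and Section 4 relates them to shapes. All proofs are given in Section 5.

## 2 Setup of the model and main results

### 2.1 The three-dimensional model and assumptions on the material law and microstructure

We write $x=(x',x_3)$ and $\nabla'=(\partial_1,\partial_2)$, and $\langle f\rangle_D$ for the mean of $f$ over $D$.

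**Assumption 2.1 (Materials).** The Borel functions $W_0,W_1:\mathbb R^{3\times3}\to[0,\infty]$ satisfy:

- (W1) $W_i(RF\tilde R)=W_i(F)$ for all $R,\tilde R\in SO(3)$.
- (W2) $W_i(I)=0$ and $W_i\ge\alpha\operatorname{dist}^2(\cdot,SO(3))$ for some $\alpha>0$.
- (W3) $W_i$ is smooth near $SO(3)$.
- (W4) The Lamé constants, defined by $D^2W_i(I)G:G=2\mu_i|\operatorname{sym}G|^2+\lambda_i(\operatorname{tr}G)^2$, satisfy $\mu_0\ne\mu_1$.

This assumption holds throughout. It implies $\mu_i>0$ and $3\lambda_i+2\mu_i>0$. No global upper bound is required, so $W_i(F)=\infty$ is allowed for $\det F\le0$. We set $W_0^\rho=W_0$ and $W_1^\rho=W_1(\cdot/(1+\rho))$.

The constant $\rho_0>0$ depends only on the materials and will be decreased finitely many times. The constants $c,C$ depend only on the materials and the midplane domain.

**Definition 2.2 (Structured design).** For $\theta\in(0,1)$, a unit vector $n\in\mathbb R^3$ and $\varepsilon>0$, let $\chi_{\theta,n,\varepsilon}$ be the indicator function of $\{x:\ x\cdot n/\varepsilon\in[0,\theta)+\mathbb Z\}$. A design is *structured* if it equals $\chi_{\theta_j,n_j,\varepsilon}$ on each of finitely many disjoint cubes $D_j\subset\Omega_h$, the *grains*, and vanishes elsewhere.

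As in [3, Section 6], each grain contains a rotated laminate with one parameter. Our grains also subdivide the thickness.

The distance between a deformation $v\in H^1(\Omega_h;\mathbb R^3)$ and a target $u:S\to\mathbb R^3$ is

$$d(v,u)=\min_{R\in SO(3),\ b\in\mathbb R^3}\big\langle|Rv(x)+b-u(x')|^2\big\rangle_{\Omega_h}^{1/2}.$$

### 2.2 The shape programming results

**Theorem 2.3 (Universal shape programming).** *There exist $\rho_0$ and $C$ such that for every $\delta>0$ there is $\Lambda$ with the following property. Let*

$$\Lambda\sqrt h\le\rho\le\rho_0 .$$

*Then for every short map $u:S\to\mathbb R^3$ there is a structured design $\chi$ such that*

$$d(v,u)\le\delta+\frac Ch\big(\mathcal E_\chi(v)-\inf\mathcal E_\chi\big)^{1/2}\qquad\text{for all }v\in H^1(\Omega_h;\mathbb R^3). \tag{2.1}$$

For a finite set $Z\subset S$, let $S_\tau$ be $S$ with the closed discs of radius $\tau$ around the points of $Z$ removed.

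**Theorem 2.4 (Perforated plates in the bending regime).** *For every $\delta>0$ there is a finite set $Z\subset S$ such that, for every sufficiently small $\tau>0$, there are $\Lambda$ and $C$ with the following property. Let*

$$\Lambda h\le\rho\le1/\Lambda .$$

*Then for every short map $u:S\to\mathbb R^3$ there is a structured design on $S_\tau\times(-\frac h2,\frac h2)$ for which (2.1) holds on that domain.*

Given a function $\rho=\rho(h)>0$, call $u\in L^2(S;\mathbb R^3)$ *programmable* if there are designs $\chi_h$, structured or not, such that

$$\mathcal E_{\chi_h}(v_h)\le\inf\mathcal E_{\chi_h}+o(h^2)\quad\Longrightarrow\quad d(v_h,u)\to0\qquad(h\to0).$$

**Corollary 2.5 (The programmable shapes).**

*(a) If $\rho\le\rho_0$ and $\rho/\sqrt h\to\infty$, every short map is programmable. If in addition $\rho\to0$, no other map is programmable.*

*(b) If $\rho=O(h)$, every programmable map is an $H^2$ isometric immersion. If $\rho=o(h)$, it is affine. Both statements hold on every bounded Lipschitz domain, in particular on $S_\tau$.*

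Part (a) includes materials that do not depend on $h$. Part (b) is a known consequence of [11], and it shows that the order $h$ in Theorem 2.4 is optimal.

**Proposition 2.6 (No self-penetration).** *Let $u$ be short and extend to a smooth embedding of a neighbourhood of $\overline S$. Let $\mathcal A$ be the set of injective Lipschitz deformations of $\Omega_h$ with positive Jacobian. For every $\delta>0$ there is $\Lambda$ such that, for $\Lambda\sqrt h\le\rho\le1/\Lambda$, a structured design satisfies (2.1) for all $v\in\mathcal A$, with the infimum taken over $\mathcal A$.*

(See Section 5.6 for the proofs of these four results.)

## 3 The microstructure–properties relation

### 3.1 The natural state of a laminate

Let $\Pi=I-n\otimes n$. We look for a deformation of the laminate that is in equilibrium and has zero mean stress.

**Lemma 3.1 (Natural state).** *There are smooth functions $a,b_0,b_1,p_0,p_1$ of $(\theta,\rho)\in[\frac14,\frac34]\times[0,\rho_0]$ such that the matrices $F_i=a\Pi+b_i\,n\otimes n$ satisfy*

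$$\sigma_i:=DW_i^\rho(F_i)=p_i\Pi,\qquad(1-\theta)p_0+\theta p_1=0,\qquad|F_i-I|+|\sigma_i|\le C\rho. \tag{3.1}$$

*The natural stretch $U=(1-\theta)F_0+\theta F_1$ satisfies*

$$U^2=I+2\rho\,(s_1I+s_2\,n\otimes n), \tag{3.2}$$

*where $s_1,s_2$ are smooth functions of $(\theta,\rho)$. At $\rho=0$ we have $s_1>0$, $\partial_\theta s_1>0$ and $s_2\neq0$.*

The inequality $s_2\ne0$ is the only consequence of (W4) that we need. It says that the laminate swells anisotropically. Its failure for $\mu_0=\mu_1$ reflects Hill's exact relation [14]; see also [19].

**Lemma 3.2 (Attainable in-plane metrics).** *There is $c_0>0$, and for $0\le\rho\le\rho_0$ a symmetric $2\times2$ matrix $L\ge I$ with $|L-I|\le C\rho$, such that the following holds. For every $H\in\mathbb R^{2\times2}_{\rm sym}$ with $|H|\le c_0$ there are $\theta\in[\frac14,\frac34]$ and $n$, depending smoothly on $(H,\rho)$, for which the upper left $2\times2$ block of $U^2$ equals $L^2+\rho H$.*

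(See Section 5.1 for the proofs.)

### 3.2 Stability of a grain

Let $D$ be a cube of side $r$, let $0<\varepsilon\le r$, and let $\chi=\chi_{\theta,n,\varepsilon}$ with $\theta\in[\frac14,\frac34]$. The matrices $F_0$ and $F_1$ differ by a multiple of $n\otimes n$. Hence there is a Lipschitz map $\varphi$ with

$$\nabla\varphi(x)=F_{\chi(x)},\qquad|\varphi(x)-Ux|\le C\rho\varepsilon. \tag{3.3}$$

Define the excess energy $e_D(v)=\langle W^\rho_\chi(\nabla v)-W^\rho_\chi(\nabla\varphi)\rangle_D$.

**Proposition 3.3 (Stability under residual stress).** *There are $c,c_1,C>0$, depending only on the materials, such that the following holds for $\rho\le\rho_0$ and $v\in H^1(D;\mathbb R^3)$.*

*(a) $e_D(v)\ge c\,\langle\operatorname{dist}^2(\nabla v,SO(3)\nabla\varphi)\rangle_D-C\rho^2\varepsilon/r$.*

*(b) If $|\nabla v-Q\nabla\varphi|\le c_1$ a.e. for some $Q\in SO(3)$, then $e_D(v)\le C\langle|\nabla v-Q\nabla\varphi|^2\rangle_D+C\rho^2\varepsilon/r$.*

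(See Section 5.2 for the proof.)

## 4 The microstructure–shape relation

For a length $\ell\in(0,1]$ we use the scaled norms

$$[f]_k=\max_{0\le j\le k}\ \ell^j\sup|\nabla'^jf| .$$

They involve only in-plane derivatives, also when $f$ is defined on $\Omega_h$.

### 4.1 Nearly isometric surfaces

**Theorem 4.1.** *Let $S$ be any bounded Lipschitz domain. For every $K\ge1$ there are $\Lambda_K$ and $C_K$ with the following property. Let $\sqrt h\le\ell\le1$ and $0<\rho\le\rho_0$, and let $w:S\to\mathbb R^3$ be smooth with*

$$[\nabla w]_4\le K,\qquad[\nabla w^\top\nabla w-L^2]_4+\frac h\ell\le\frac\rho{\Lambda_K}. \tag{4.1}$$

*Then there are a structured design $\chi$ and a deformation $\bar v$ of finite energy such that*

$$d(v,w)^2\le\frac C{h^2}\big(\mathcal E_\chi(v)-\mathcal E_\chi(\bar v)\big)+C_Kh\qquad\text{for all }v\in H^1(\Omega_h;\mathbb R^3). \tag{4.2}$$

*The constant $C$ does not depend on $K$. The grains have side comparable to $h^3$, and the period is $h^6$.*

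(See Section 5.3 for the proof.)

### 4.2 Approximation of short maps

**Proposition 4.2 (One fine corrugation).** *Let $X\subset\mathbb R^2$ be compact and convex, and let $\delta>0$. There are $K$ and $\ell_0$ such that, for every short map $u:X\to\mathbb R^3$ and every $\ell\le\ell_0$, there is a map $u_\ell$, smooth near $X$, that satisfies on $X$*

$$|u_\ell-u|\le\delta,\qquad[\nabla u_\ell]_4\le K,\qquad[\nabla u_\ell^\top\nabla u_\ell-I]_4\le K\ell. \tag{4.3}$$

*If $u$ extends to a smooth embedding near $X$, we can also achieve $|u_\ell(x)-u_\ell(\tilde x)|\ge|x-\tilde x|/K$ on $X$. In that case $K$ and $\ell_0$ depend on $u$.*

**Proposition 4.3 (Rounded creases).** *For every $\delta>0$ there is a finite set $Z\subset S$ with the following property. For every sufficiently small $\tau>0$ there are $K$ and a neighbourhood $O$ of $\overline{S_\tau}$ such that, for each short map $u:S\to\mathbb R^3$, some smooth isometric immersion $\tilde u:O\to\mathbb R^3$ satisfies $|\tilde u-u|\le\delta$ on $S_\tau$ and $\|\nabla\tilde u\|_{C^4(O)}\le K$.*

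(See Sections 5.4 and 5.5 for the proofs.)

## 5 Proofs

### 5.1 Laminates: Proofs of Lemmas 3.1 and 3.2

*Proof of Lemma 3.1.* By (W1) we may take $n=e_3$. The matrix $\operatorname{diag}(a,a,b_i)$ commutes with all rotations about $e_3$ and with $\operatorname{diag}(1,-1,-1)$. By (W1) the corresponding stress does too, so it has the form $\operatorname{diag}(p_i,p_i,q_i)$. We must solve

$$q_0=q_1=0,\qquad(1-\theta)p_0+\theta p_1=0 \tag{5.1}$$

for $(a,b_0,b_1)$. At $\rho=0$ a solution is $(1,1,1)$.

We linearize there, and a dot denotes $\partial_\rho$. For $i=0,1$ put $\xi_i=\dot a-i$ and $z_i=\dot b_i-i$. Then

$$\dot q_i=2\mu_iz_i+\lambda_i(2\xi_i+z_i),\qquad\dot p_i=2\mu_i\xi_i+\lambda_i(2\xi_i+z_i).$$

The equation $\dot q_i=0$ determines $z_i$ and gives

$$\dot p_i=2\mu_i(\xi_i-z_i)=Y_i\xi_i,\qquad Y_i=2\mu_i\frac{3\lambda_i+2\mu_i}{\lambda_i+2\mu_i}>0.$$

The last equation in (5.1) then determines $\dot a$. So the linearized system is uniquely solvable, and the implicit function theorem yields (3.1).

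Let $b=(1-\theta)b_0+\theta b_1$. Then $U^2=a^2I+(b^2-a^2)n\otimes n$, which has the form (3.2). At $\rho=0$,

$$s_1=\dot a=\frac{\theta Y_1}{(1-\theta)Y_0+\theta Y_1},\qquad s_2=\dot b-\dot a=(1-\theta)Y_0s_1\Big(\frac1{2\mu_1}-\frac1{2\mu_0}\Big).$$

The remaining claims follow from these formulas and (W4). ∎

*Proof of Lemma 3.2.* Write $n=(n',\sqrt{1-|n'|^2})$. The block in question is $I+2\rho\,\mathcal T$, where

$$\mathcal T(\theta,n',\rho)=s_1I+s_2\,n'\otimes n'.$$

Fix $\nu\in(0,1)$ so small that $\mathcal T(\frac12,\nu e_1,0)$ is positive definite. Define $L>0$ by $L^2=I+2\rho\,\mathcal T(\frac12,\nu e_1,\rho)$. Then $L\ge I$ for small $\rho$.

At $(\frac12,\nu e_1,0)$, the derivatives of $\mathcal T$ with respect to $\theta,n_1,n_2$ are

$$\partial_\theta s_1\,I+\nu^2\partial_\theta s_2\,e_1\otimes e_1,\qquad2\nu s_2\,e_1\otimes e_1,\qquad\nu s_2(e_1\otimes e_2+e_2\otimes e_1).$$

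They form a basis of $\mathbb R^{2\times2}_{\rm sym}$. The implicit function theorem therefore solves $\mathcal T(\theta,n',\rho)=\mathcal T(\frac12,\nu e_1,\rho)+H/2$. ∎

### 5.2 Residual stress: Proof of Proposition 3.3

We use the rigidity estimate [11, Theorem 3.1]. On a bounded Lipschitz domain, every $H^1$ map $f$ admits $R\in SO(3)$ with $\|\nabla f-R\|_{L^2}\le C\|\operatorname{dist}(\nabla f,SO(3))\|_{L^2}$. The constant is invariant under dilations and uniform for uniformly bi-Lipschitz equivalent domains [12].

Applying this to $f=v\circ\phi^{-1}$ gives the following relative form.

**Lemma 5.1.** *There are universal constants $c_*,C>0$ with the following property. Let $B$ be a box whose sides differ at most by a factor 2. Let $\phi$ be Lipschitz with $|\nabla\phi-Q|\le c_*$ a.e. in $B$ for some $Q\in SO(3)$. Then for each $v\in H^1(B;\mathbb R^3)$ there is $R\in SO(3)$ with*

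$$\int_B|\nabla v-R\nabla\phi|^2\le C\int_B\operatorname{dist}^2(\nabla v,SO(3)\nabla\phi).$$

Indeed, $B$ is convex, so $\phi$ is bi-Lipschitz with constants close to one.

*Proof of Proposition 3.3.*

**Step 1** (A pointwise inequality). We claim that for all $F\in\mathbb R^{3\times3}$ and $i=0,1$,

$$W_i^\rho(F)\ge W_i^\rho(F_i)+\sigma_i:(F-F_i)+c\operatorname{dist}^2(F,SO(3)F_i)-C\rho|F-F_i|^2. \tag{5.2}$$

Let $M=FF_i^{-1}$ and let $Q$ be a rotation nearest to $M$. Then $V=Q^\top M$ is symmetric, and $t=|V-I|$ is comparable to $\operatorname{dist}(F,SO(3)F_i)$. The matrix $T=\sigma_iF_i^\top=ap_i\Pi$ is symmetric, with $|T|\le C\rho$. We first show

$$W_i^\rho(F)=W_i^\rho(VF_i)\ge W_i^\rho(F_i)+T:(V-I)+ct^2. \tag{5.3}$$

Suppose $t\le t_0$, with $t_0$ small. Along the segment from $F_i$ to $VF_i$, the second derivative of $W_i^\rho$ is at least $(2\alpha-C(t_0+\rho))t^2$. So (5.3) follows from Taylor's formula.

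Suppose $t\ge t_0$. For $\rho_0$ small compared with $t_0$, (W2) gives $W_i^\rho(F)\ge\alpha t^2/4$. On the other hand,

$$W_i^\rho(F_i)+T:(V-I)\le C\rho^2+C\rho t\le\alpha t^2/8 .$$

This proves (5.3).

Next,

$$\sigma_i:(F-F_i)=T:(M-I)=T:(V-I)+T:(Q-I)+T:\big((Q-I)(V-I)\big).$$

We have $\operatorname{sym}(Q-I)=-\frac12(Q-I)^\top(Q-I)$, together with $t\le|M-I|$ and $|Q-I|\le2|M-I|$. Since $T$ is symmetric, the last two terms are bounded by $C\rho|M-I|^2$. This gives (5.2).

**Step 2** (The residual stress does almost no work). Let $\sigma=\sigma_{\chi(x)}$. We claim that for all $\psi\in H^1(D;\mathbb R^3)$,

$$|\langle\sigma:\nabla\psi\rangle_D|\le C\rho\sqrt{\varepsilon/r}\,\langle|\nabla\psi|^2\rangle_D^{1/2}. \tag{5.4}$$

By (3.1), $\sigma=P'(x\cdot n/\varepsilon)\Pi$ for a periodic Lipschitz function $P$ with $|P|+|P'|\le C\rho$. Let

$$\eta=\min\{1,\operatorname{dist}(\cdot,\partial D)/\varepsilon\},\qquad A_{ikl}=\eta\,\varepsilon P(x\cdot n/\varepsilon)\,(\Pi_{ik}n_l-\Pi_{il}n_k),$$

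and put $\tilde\sigma_{ik}=\sum_l\partial_lA_{ikl}$. The field $A$ vanishes on $\partial D$ and is antisymmetric in $k,l$. Hence $\int_D\tilde\sigma:\nabla\psi=0$.

Since $\Pi n=0$, we have $\tilde\sigma=\sigma$ outside the boundary layer $\{\eta<1\}$. That layer has relative volume at most $6\varepsilon/r$, and $|\tilde\sigma-\sigma|\le C\rho$ in it. The Cauchy–Schwarz inequality gives (5.4).

**Step 3** (Conclusion). Let $J=\langle\operatorname{dist}^2(\nabla v,SO(3)\nabla\varphi)\rangle_D$. By Lemma 5.1 there is $R\in SO(3)$ such that $\psi=R^\top v-\varphi$ satisfies $\langle|\nabla\psi|^2\rangle_D\le CJ$. Apply (5.2) to $F=R^\top\nabla v$, average, and use (5.4):

$$e_D(v)\ge cJ-C\rho J-C\rho\sqrt{\varepsilon/r}\,\sqrt J .$$

For small $\rho_0$, Young's inequality gives (a).

For (b), put $\psi=Q^\top v-\varphi$. Taylor's formula gives $e_D(v)\le\langle\sigma:\nabla\psi+C|\nabla\psi|^2\rangle_D$, and we conclude with (5.4). ∎

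### 5.3 Nearly isometric surfaces: Proof of Theorem 4.1

The constants $C_K$ may depend on $K$ but not on $\Lambda_K$, which is chosen large. By (4.1), $h\le\rho_0/\Lambda_K$ is small.

**Step 1** (Extension of the surface across the thickness). For $F'\in\mathbb R^{3\times2}$ let

$$H(F')=\rho^{-1}(F'^\top F'-L^2).$$

If $|H(F')|\le c_0$, Lemma 3.2 assigns to $F'$ parameters $\theta,n$ and a natural stretch $U$ with

$$U^2=\begin{pmatrix}G&g\\g^\top&1+g_3\end{pmatrix},\qquad G=F'^\top F'.$$

By (3.2), $(g,g_3)=\rho\,\Xi(H(F'),\rho)$ for a smooth function $\Xi$. Define

$$N(F')=F'G^{-1}g+\sqrt{1+g_3-g\cdot G^{-1}g}\;\frac{F'e_1\wedge F'e_2}{|F'e_1\wedge F'e_2|}.$$

The matrix $(F'\,|\,N(F'))$ has Gram matrix $U^2$ and positive determinant. Therefore

$$(F'\,|\,N(F'))\in SO(3)\,U. \tag{5.5}$$

The vector $N$ is a fixed smooth function of $F'$ and of $\rho\,\Xi(H(F'),\rho)$. The prefactor $\rho$ cancels the factor $\rho^{-1}$ in $H$, so $|DN|\le C$.

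Let $k\le4$, and let $F',\tilde F'$ be fields with $[F']_k,[\tilde F']_k\le2K$ and $[H(F')]_k,[H(\tilde F')]_k\le c_0$. The chain rule and the same cancellation give

$$[N(F')]_k\le C_K,\qquad[N(F')-N(\tilde F')]_k\le C_K[F'-\tilde F']_k. \tag{5.6}$$

We solve $\partial_3y=N(\nabla'y)$ approximately. Set $y^0=w$ and

$$y^{m+1}(x)=w(x')+\int_0^{x_3}N(\nabla'y^m(x',s))\,ds,\qquad m=0,1,2.$$

Integration in $x_3$ gains a factor $h$, and an in-plane derivative costs $1/\ell$. By induction, (5.6) gives

$$[\nabla'(y^{m+1}-y^m)]_{3-m}\le C_K(h/\ell)^{m+1}.$$

The hypotheses of (5.6) hold at each stage. Indeed, $[\nabla'y^m-\nabla w]_{4-m}\le C_Kh/\ell$, so (4.1) gives $[H(\nabla'y^m)]_{4-m}\le C_K/\Lambda_K\le c_0$.

Let $y=y^3$. Since $\ell\ge\sqrt h$,

$$|\partial_3y-N(\nabla'y)|\le C_Kh^{3/2},\qquad|\nabla^2y|\le C_K/\ell,\qquad|y-w|\le Ch. \tag{5.7}$$

For the second bound we used $\partial_3^2y=DN(\nabla'y^2)\,\nabla'[N(\nabla'y^1)]$. By (5.5), also $\operatorname{dist}(\nabla y,SO(3))\le C\rho$.

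**Step 2** (The design and a competitor). Let $r=h/\lceil h^{-2}\rceil$ and $\varepsilon=h^6$, so that $\varepsilon/r\le2h^3$. Tile $\mathbb R^2\times(-\frac h2,\frac h2)$ by cubes of side $r$. The grains $D_j$ are the cubes contained in $\Omega_h$. The rest of $\Omega_h$, denoted by $D_\partial$, has relative volume at most $Ch^3$.

Let $x_j$ be the centre of $D_j$, and let $\theta_j,n_j,U_j$ be assigned to $\nabla'y(x_j)$. These parameters define the structured design $\chi$. Let $\varphi_j$ be as in (3.3). By (5.5) and (5.7) there is $Q_j\in SO(3)$ with

$$|\nabla y-Q_jU_j|\le C_Kh^{3/2}\quad\text{in }D_j .$$

Let $\eta_j$ be the cut-off function of Section 5.2 for the cube $D_j$. Define

$$\bar v=y+\eta_j\,Q_j(\varphi_j-U_jx)\ \text{ in }D_j,\qquad\bar v=y\ \text{ in }D_\partial .$$

Then $\bar v$ is Lipschitz, and

$$|\bar v-w|\le Ch,\qquad|\nabla\bar v-\nabla y|\le C\rho. \tag{5.8}$$

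In $D_j$ we have

$$|\nabla\bar v-Q_j\nabla\varphi_j|\le C_Kh^{3/2}+C\rho\,\mathbf 1_{\{\eta_j<1\}}. \tag{5.9}$$

The right-hand side is at most $C\rho\le c_1$, and its mean square over $D_j$ is at most $C_Kh^3$.

**Step 3** (Energy bounds). Let

$$E_{\rm res}=\frac1{|\Omega_h|}\sum_j\int_{D_j}W^\rho_\chi(\nabla\varphi_j).$$

In $D_\partial$ we have $W_0(\nabla\bar v)\le C\rho^2$. Proposition 3.3(b) and (5.9) therefore give

$$\mathcal E_\chi(\bar v)\le E_{\rm res}+C_Kh^3 .$$

Now let $v$ be arbitrary, and put $f=\operatorname{dist}(\nabla v,SO(3)\nabla\bar v)$. In the grains we use Proposition 3.3(a) and (5.9). In $D_\partial$ we use $f^2\le CW_0(\nabla v)+C\rho^2$. This yields

$$\mathcal E_\chi(v)\ge E_{\rm res}+c\langle f^2\rangle_{\Omega_h}-C_Kh^3.$$

Subtracting the two bounds eliminates the residual energy:

$$\langle f^2\rangle_{\Omega_h}\le C\big(\mathcal E_\chi(v)-\mathcal E_\chi(\bar v)\big)+C_Kh^3. \tag{5.10}$$

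**Step 4** (From local to global rotations). We follow the argument of [11, Theorem 4.1], relative to $\bar v$. Choose $S^h\subset S$ with $\operatorname{dist}(S^h,\partial S)\ge4h$, with $|S\setminus S^h|\le Ch$, and with a Poincaré constant bounded independently of $h$. One may take the image of $S$ under the time-$Ch$ flow of a smooth vector field that points transversally inward along $\partial S$.

For $z\in h\mathbb Z^2$, consider the boxes $B_z=(z+(-h,h)^2)\times(-\frac h2,\frac h2)$ contained in $\Omega_h$. By (5.7) and (5.8), on each box $\nabla\bar v$ is within $C\rho+C_Kh/\ell\le c_*$ of a fixed rotation. Lemma 5.1 provides $R_z\in SO(3)$ with

$$\int_{B_z}|\nabla v-R_z\nabla\bar v|^2\le C\int_{B_z}f^2.$$

Neighbouring boxes overlap in a volume of at least $h^3$. Hence

$$h^3|R_z-R_{z'}|^2\le C\int_{B_z\cup B_{z'}}f^2 .$$

The piecewise bilinear interpolant $\tilde R$ of the $R_z$ thus satisfies

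$$\int_{S^h}h^2|\nabla\tilde R|^2+\operatorname{dist}^2(\tilde R,SO(3))\,dx'+\frac1h\int_{S^h\times(-\frac h2,\frac h2)}|\nabla v-\tilde R\nabla\bar v|^2\,dx\le C\langle f^2\rangle_{\Omega_h}.$$

By the Poincaré inequality there is $R\in SO(3)$ with $\int_{S^h}|\tilde R-R|^2\le Ch^{-2}\langle f^2\rangle_{\Omega_h}$. Over $S\setminus S^h$ we use the bound $|\nabla v-R\nabla\bar v|\le f+C$. Altogether,

$$\langle|\nabla v-R\nabla\bar v|^2\rangle_{\Omega_h}\le Ch^{-2}\langle f^2\rangle_{\Omega_h}+Ch.$$

The Poincaré constant of $\Omega_h$ is bounded for $h\le1$. Hence (4.2) follows from this estimate, (5.8) and (5.10). ∎

### 5.4 Corrugations: Proof of Proposition 4.2

In this subsection $x=(x_1,x_2)$, and constants may depend on all fixed smooth data. The first lemma is a version of the Nash–Kuiper step.

**Lemma 5.2.** *Let $O\subset\mathbb R^2$ be open and contractible. Let $w:O\to\mathbb R^3$ and $A:O\to(0,\infty)$ be smooth, with $\partial_1w\ne0$. There is a smooth map $\Gamma(x,t)$, periodic in $t$, such that $w_\ell=w+\ell\,\Gamma(x,x_2/\ell)$ satisfies*

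$$\nabla w_\ell^\top\nabla w_\ell=\nabla w^\top\nabla w+A^2e_2\otimes e_2+\ell\,E(x,x_2/\ell,\ell), \tag{5.11}$$

*where $E$ is smooth and periodic in its second argument.*

*If $w$ is an embedding, $\Gamma$ can be chosen so that on each compact subset of $O$ the maps $w_\ell$ are uniformly bi-Lipschitz for small $\ell$.*

*Proof.* Identify the planes $(\partial_1w)^\perp$ with $\mathbb C$ by a smooth orthonormal frame. Let $z$ be the projection of $\partial_2w$ onto this plane, and let $m=\sqrt{|z|^2+A^2}$ and $\zeta=z/m$. The loop

$$\gamma(x,t)=m\,\frac{e^{it}+\zeta}{1+\bar\zeta e^{it}}$$

has modulus $m$. Its mean is $z$, by the mean value property of holomorphic functions. So $\Gamma=\int_0^t(\gamma-z)$ is periodic. It satisfies

$$\partial_1w\cdot\partial_t\Gamma=0,\qquad|\partial_2w+\partial_t\Gamma|^2=|\partial_2w|^2+A^2,$$

and (5.11) follows.

If $w$ is an embedding, then $z\neq0$, and we use instead

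$$\gamma=m\,\frac z{|z|}\,\frac{1+i\beta\cos t}{\sqrt{1+\beta^2\cos^2t}}.$$

The mean of $(1+\beta^2\cos^2t)^{-1/2}$ decreases from 1 to 0, with negative derivative for $\beta>0$. So there is a unique smooth $\beta(x)>0$ for which $\gamma$ has mean $z$.

It remains to bound $|w_\ell(\tilde x)-w_\ell(x)|$ from below. If $|\tilde x-x|\ge M\ell$ with $M$ large, we use $|w_\ell-w|\le C\ell$. If $|\tilde x-x|\le M\ell$, then up to an error $O(\ell|\tilde x-x|)$ the difference equals

$$(\tilde x_1-x_1)\,\partial_1w(x)+\int_{x_2}^{\tilde x_2}\big(\partial_2w(x)+\partial_t\Gamma(x,s/\ell)\big)\,ds.$$

The component of this vector along $z$ has modulus at least $c|\tilde x_2-x_2|$. Its component along $\partial_1w$ then controls $|\tilde x_1-x_1|$. ∎

*Proof of Proposition 4.2.* Up to translations, the short maps on $X$ form a compact set in $C(X)$. By passing to a finite $\delta/2$-net, we may treat a single map $u$ and let $K$ and $\ell_0$ depend on it.

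**Step 1** (Preparation). Extend $u$ to $\mathbb R^2$ by composing it with the projection onto $X$. Mollify it and multiply by a factor slightly below one. The derivative $\partial_1$ of the resulting map has a null set as its range. Adding $x_1b$, for a suitable small $b\in\mathbb R^3$, therefore makes this derivative nowhere zero.

We obtain a smooth map $u_0$ on a convex neighbourhood of $X$, with

$$|u_0-u|\le\delta/2\ \text{ on }X,\qquad\partial_1u_0\ne0,\qquad\Delta:=I-\nabla u_0^\top\nabla u_0>0.$$

In the embedded case we only multiply $u$ by the factor. Below we shrink the neighbourhood of $X$ when necessary.

**Step 2** (A deficit of almost rank one). Let $A^2=\det\Delta/\Delta_{11}$ and $\Delta^0=\Delta-A^2e_2\otimes e_2$. Then $\det\Delta^0=0$ and $\Delta^0_{11}>0$. Apply Lemma 5.2 to $u_0$ with a small wavelength $\kappa$. The resulting map $u_1$ satisfies

$$I-\nabla u_1^\top\nabla u_1=\Delta^0-\kappa E(x,x_2/\kappa,\kappa).$$

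**Step 3** (A deficit of exactly rank one). We look for a change of variables $\Phi(x)=(x_1,x_2+f(x))$ such that

$$\det\big(\nabla\Phi^\top\nabla\Phi-\nabla u_1^\top\nabla u_1\big)=0. \tag{5.12}$$

With $(p,p')=\nabla f$ and $t=x_2/\kappa$, this equation reads

$$\det\left(\Delta^0(x)-\kappa E(x,t,\kappa)+\begin{pmatrix}p^2&p(1+p')\\p(1+p')&2p'+p'^2\end{pmatrix}\right)=0.$$

Regard $t$ as an independent periodic variable. At $\kappa=p=p'=0$ the left-hand side vanishes, and its derivative in $p'$ is $2\Delta_{11}>0$. Near that point the equation is thus equivalent to

$$p'=\mathcal H(x,t,\kappa,p),$$

where $\mathcal H$ is smooth and $\mathcal H(x,t,0,0)=0$. Multiply $\mathcal H$ by a compactly supported cut-off function of $(x,p)$ that equals one near $X\times\{0\}$. We solve

$$\partial_2f=\mathcal H(x,x_2/\kappa,\kappa,\partial_1f),\qquad f(x_1,0)=0,$$

by characteristics, with $x_2$ as time:

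$$\dot q=-\mathcal H_p,\qquad\dot p=\mathcal H_{x_1},\qquad q(0)=\xi,\quad p(0)=0.$$

The fast oscillation occurs only in time. Hence all derivatives of $\mathcal H$ in $(x_1,p)$ are bounded uniformly in $\kappa$. They vanish outside a bounded time interval, and

$$|\mathcal H|+|\mathcal H_{x_1}|+|\mathcal H_{x_1x_1}|\le C(\kappa+|p|).$$

Gronwall's lemma gives $|p|\le C\kappa$. The derivatives with respect to $\xi$ solve

$$\dot q_\xi=-\mathcal H_{px_1}q_\xi-\mathcal H_{pp}\,p_\xi,\qquad\dot p_\xi=\mathcal H_{x_1x_1}q_\xi+\mathcal H_{x_1p}\,p_\xi ,$$

so they are bounded. Since $\mathcal H_{x_1x_1}=O(\kappa)$, the second equation gives $p_\xi=O(\kappa)$. The first then gives

$$q_\xi=\exp\Big(-\int_0^{x_2}\mathcal H_{px_1}\Big)+O(\kappa)\ge c>0 .$$

So the characteristics never cross. There is a global smooth solution $f$, and $|f|+|\nabla f|\le C\kappa$.

For small $\kappa$, the map $\Phi$ is a diffeomorphism of $\mathbb R^2$, and (5.12) holds on a fixed neighbourhood of $X$. Put $u_2=u_1\circ\Phi^{-1}$. Near $X$, the matrix $I-\nabla u_2^\top\nabla u_2$ is singular and equals $\Delta^0+O(\kappa)$. Therefore

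$$I-\nabla u_2^\top\nabla u_2=\omega\otimes\omega,\qquad\omega\text{ smooth},\quad\omega_1>0.$$

We now fix $\kappa$ so small that this holds and $|u_2-u_0|\le\delta/4$. In the embedded case we also require that $u_2$ is an embedding near $X$, which Lemma 5.2 allows. The map $u_2$ does not depend on $\ell$.

**Step 4** (The fine corrugation). Extend $k=-\omega_2/\omega_1$ from a neighbourhood of $X$ to a function in $C_c^\infty(\mathbb R^2)$. Let $q(s,\xi)$ solve

$$\partial_sq=k(q,s),\qquad q(0,\xi)=\xi .$$

Then $\Psi(s,\xi)=(q(s,\xi),s)$ is a diffeomorphism of $\mathbb R^2$. Near $\Psi^{-1}(X)$ we have $\omega\cdot\partial_s\Psi=0$ and $A:=\omega\cdot\partial_\xi\Psi>0$. Hence $w=u_2\circ\Psi$ satisfies

$$\nabla w^\top\nabla w+A^2e_2\otimes e_2=\nabla\Psi^\top\nabla\Psi .$$

In particular $|\partial_sw|=|\partial_s\Psi|\ne0$.

Apply Lemma 5.2 to $w$, and set $u_\ell=w_\ell\circ\Psi^{-1}$. With $\xi(x)$ the second component of $\Psi^{-1}(x)$,

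$$u_\ell=u_2+\ell\,\tilde\Gamma(x,\xi(x)/\ell),\qquad\nabla u_\ell^\top\nabla u_\ell=I+\ell\,\tilde E(x,\xi(x)/\ell,\ell).$$

Here $\tilde\Gamma$ and $\tilde E$ are fixed smooth functions, periodic in the second argument. This gives (4.3) for small $\ell$. In the embedded case, the lower bound on distances follows from Lemma 5.2. ∎

### 5.5 Creases: Proof of Proposition 4.3

Brehm's theorem [5] states that a short map from a finite subset of $\mathbb R^2$ to $\mathbb R^3$ has a continuous extension that is an affine isometry on each cell of a locally finite polygonal decomposition of the plane. Such an extension is short.

Apply this to the restriction of $u$ to a fine net. We obtain a map $w$ with $|w-u|\le\delta/4$ on $S$, which is an affine isometry on each triangle of a triangulation of a large square. After a small translation of the argument, no vertex lies on $\partial S$ and $|w-u|\le\delta/3$.

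By compactness, finitely many such maps approximate all short maps within $\delta/2$, up to additive constants. Let $Z$ be the set of all their vertices in $S$. It remains to smooth one such map $w$ away from its vertices.

Near an edge, in orthonormal coordinates,

$$w=b+\xi_1e+\gamma(\xi_2),\qquad\gamma(s)=s\,d_\pm\ \text{ for }\pm s\ge0,$$

where $e,d_+,d_-$ are unit vectors and $d_\pm\perp e$. If $d_+=d_-$, no change is needed.

Otherwise $|\gamma(1)-\gamma(-1)|<2$. Join these two points in $e^\perp$ by a smooth regular arc of length less than 2 that agrees with $\gamma$ near its ends. Add a bump to a straight part of this arc, with height chosen so that the length becomes exactly 2. Parametrizing by arc length, we obtain a smooth unit speed curve $\tilde\gamma$ with $\tilde\gamma=\gamma$ for $|s|\ge1$.

In the strip $|\xi_2|<\kappa$ along the edge, replace $\gamma$ by $\kappa\tilde\gamma(\cdot/\kappa)$. The new map is a smooth isometric immersion there, and it agrees with $w$ near both sides of the strip.

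For $\kappa$ small compared with $\tau$, the strips are disjoint outside the discs of radius $\tau/2$ around the vertices. Modifying all edges therefore gives a smooth isometric immersion $\tilde u$ outside these discs, with $|\tilde u-w|\le2\kappa\le\delta/2$. Only finitely many maps are involved, so $O$ and $K$ can be chosen uniformly. ∎

### 5.6 Shape programming: Proofs of Theorems 2.3 and 2.4, Corollary 2.5 and Proposition 2.6

*Proof of Theorem 2.3.* Extend $u$ to a short map on $\mathbb R^2$. Fix a closed disc $X$ that contains $LS$ for all $\rho\le\rho_0$. Since $L\ge I$, the map $u\circ L^{-1}$ is short.

Apply Proposition 4.2 to this map, with tolerance $\delta/2$ and $\ell=\sqrt h$, and put $w=u_\ell\circ L$. Then

$$|w-u|\le\delta/2,\qquad[\nabla w]_4\le K,\qquad[\nabla w^\top\nabla w-L^2]_4\le K\sqrt h,$$

with $K$ independent of $u$, $h$ and $\rho$. Thus (4.1) holds when $\rho\ge(K+1)\Lambda_K\sqrt h$.

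For large $\Lambda$, the condition $\Lambda\sqrt h\le\rho_0$ also ensures $\sqrt h\le\ell_0$ and $C_Kh\le\delta^2/4$. Since $\mathcal E_\chi(\bar v)\ge\inf\mathcal E_\chi$, estimate (4.2) implies (2.1). ∎

*Proof of Theorem 2.4.* Take $Z$ and $\tilde u$ from Proposition 4.3, with tolerance $\delta/3$. For small $\tau$, the set $S_\tau$ is a connected Lipschitz domain.

For small $\rho$, the map $w=\tilde u\circ L$ is defined on $S_\tau$. It satisfies $|w-u|\le\delta/2$ and $\nabla w^\top\nabla w=L^2$. So (4.1) holds with $\ell=1$ as soon as $\rho\ge\Lambda_Kh$, for a suitable $K$. We conclude with Theorem 4.1 on $S_\tau$, as before. ∎

*Proof of Corollary 2.5.* The constant $C$ in Theorem 2.3 does not depend on $\delta$. The first claim in (a) therefore follows by letting $\delta=\delta(h)$ tend to zero slowly.

For the other claims, the identity map shows that $\inf\mathcal E_\chi\le C\rho^2$ for every design. By (W2), almost minimizers satisfy

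$$\langle\operatorname{dist}^2(\nabla v_h,SO(3))\rangle_{\Omega_h}\le C\rho^2+o(h^2). \tag{5.13}$$

Suppose $\rho\to0$ and $d(v_h,u)\to0$. After rigid motions and rescaling to unit thickness, $\nabla'v_h$ converges weakly in $L^2$ to $\nabla u$. The function $F\mapsto(\|(Fe_1|Fe_2)\|_{\rm op}-1)_+^2$ is convex and bounded above by $\operatorname{dist}^2(F,SO(3))$. Hence $\|\nabla u\|_{\rm op}\le1$ a.e. Since $S$ is convex, $u$ is short.

If $\rho=O(h)$, then (5.13) and [11, Theorems 4.1 and 6.1] show that $u$ is an $H^2$ isometric immersion with

$$\int_S|\nabla^2u|^2\le C\limsup_{h\to0}(\rho/h)^2 .$$

This proves (b). ∎

*Proof of Proposition 2.6.* Multiply $u$ by a factor slightly below one. It is then a short embedding of a compact convex neighbourhood $X$ of $\overline S$. Apply the embedded case of Proposition 4.2 with $\ell=\sqrt h$.

For small $\rho$, the map $w=u_\ell\circ L$ is defined on $S$ and satisfies $|w-u|\le\delta/2$. It is bi-Lipschitz, uniformly in $h$ and $\rho$, and (4.1) holds for large $\Lambda$. By (4.2), it suffices to show that $\bar v\in\mathcal A$.

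The Jacobian of $\bar v$ is positive, because $\operatorname{dist}(\nabla\bar v,SO(3))\le C\rho$. Suppose $\bar v(x)=\bar v(\tilde x)$. By (5.8) and the bi-Lipschitz bound, $|x-\tilde x|\le Mh$ with $M$ independent of $h$.

On the convex set $\Omega_h\cap B(x,2Mh)$, (5.7) and (5.8) show that $\nabla\bar v$ is within $C\rho+2C_KM\sqrt h\le\frac12$ of a fixed rotation. So $\bar v$ is injective on this set, and $x=\tilde x$. ∎

## References

[1] H. Aharoni, Y. Xia, X. Zhang, R. D. Kamien, S. Yang. Universal inverse design of surfaces with thin nematic elastomer sheets. *Proc. Natl. Acad. Sci. USA* 115 (2018).

[2] K. Bhattacharya, M. Lewicka, M. Schäffner. Plates with incompatible prestrain. *Arch. Ration. Mech. Anal.* 221 (2016).

[3] K. Böhnlein, S. Neukamm, D. Padilla-Garza, O. Sander. A homogenized bending theory for prestrained plates. *J. Nonlinear Sci.* 33 (2023); arXiv:2203.11098.

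[4] K. Böhnlein, L. Bouck, S. Neukamm, D. Padilla-Garza, K. Richter. Commutativity and non-commutativity of limits in the nonlinear bending theory for prestrained microheterogeneous plates. arXiv:2410.15679.

[5] U. Brehm. Extensions of distance reducing mappings to piecewise congruent mappings on $\mathbb R^m$. *J. Geom.* 16 (1981).

[6] W. Cao, J. Hirsch, D. Inauen. $C^{1,\frac13-}$ very weak solutions to the two dimensional Monge–Ampère equation. Preprint (2023).

[7] S. Conti, C. De Lellis, L. Székelyhidi Jr. $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. In *Nonlinear Partial Differential Equations*, Abel Symp. 7, Springer, 2012.

[8] S. Conti, P. Dondl. A logarithmic lower bound for clamped conical sheets. arXiv:2612.00263.

[9] S. Conti, F. Maggi. Confining thin elastic sheets and folding paper. *Arch. Ration. Mech. Anal.* 187 (2008).

[10] C. De Lellis, D. Inauen, L. Székelyhidi Jr. A Nash–Kuiper theorem for $C^{1,\frac15-\delta}$ immersions of surfaces in 3 dimensions. *Rev. Mat. Iberoam.* 34 (2018).

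[11] G. Friesecke, R. D. James, S. Müller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. *Comm. Pure Appl. Math.* 55 (2002).

[12] G. Friesecke, R. D. James, S. Müller. A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence. *Arch. Ration. Mech. Anal.* 180 (2006).

[13] M. Gromov. *Partial Differential Relations.* Springer, 1986. (General reference for the convex integration used in Lemma 5.2.)

[14] R. Hill. Elastic properties of reinforced solids: some theoretical principles. *J. Mech. Phys. Solids* 11 (1963).

[15] F. John. Uniqueness of non-linear elastic equilibrium for prescribed boundary displacements and sufficiently small strains. *Comm. Pure Appl. Math.* 25 (1972).

[16] J. Kim, J. A. Hanna, M. Byun, C. D. Santangelo, R. C. Hayward. Designing responsive buckled surfaces by halftone gel lithography. *Science* 335 (2012).

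[17] N. H. Kuiper. On $C^1$-isometric imbeddings I, II. *Indag. Math.* 17 (1955).

[18] M. Lewicka, M. R. Pakzad. Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics. *ESAIM Control Optim. Calc. Var.* 17 (2011).

[19] G. W. Milton. *The Theory of Composites.* Cambridge University Press, 2002.

[20] S. Müller, S. Neukamm. On the commutability of homogenization and linearization in finite elasticity. *Arch. Ration. Mech. Anal.* 201 (2011).

[21] J. Nash. $C^1$ isometric imbeddings. *Ann. of Math.* 60 (1954).

[22] T. van Manen, S. Janbaz, A. A. Zadpoor. Programming the shape-shifting of flat soft matter. *Materials Today* 21 (2018).

[23] W. M. van Rees, E. Vouga, L. Mahadevan. Growth patterns for shape-shifting elastic bilayers. *Proc. Natl. Acad. Sci. USA* 114 (2017).

[24] D. Padilla-Garza. Dimension reduction through gamma convergence for general prestrained thin elastic sheets. *Calc. Var. Partial Differential Equations* 61 (2022).

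[25] B. Schmidt. Plate theory for stressed heterogeneous multilayers of finite bending energy. *J. Math. Pures Appl.* 88 (2007).

[26] D. E. Spector, S. J. Spector. Uniqueness of equilibrium with sufficiently small strains in finite elasticity. *Arch. Ration. Mech. Anal.* 233 (2019).
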